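# Annular Condensates in the Lowest Landau Level: Energy up to the Edge Order, and Crystallization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rapidly rotating Bose–Einstein condensate is described by a Gross–Pitaevskii energy restricted to the lowest Landau level. For a quadratic plus quartic trap, Rougerie bounded the ground state energy from above by a Thomas–Fermi energy, with error $O(\varepsilon^{1/4})$, where $\sqrt\varepsilon$ is the scale of the vortex spacing. For the harmonic trap, the two energies were recently shown to agree up to $o(\varepsilon)$. We prove that they agree up to $O(\varepsilon^{3/2})$ for general smooth traps, including those that produce an annulus, and that the exponent $3/2$ is optimal in this class. We obtain the optimal rate $\varepsilon^{3/4}$ for the coarse-grained density. We also show that a single rigid triangular lattice describes the vortices all around the annulus. The lower bound uses the recently constructed sharp Gaussian minorant of the triangular lattice.

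## 1 Introduction

A Bose–Einstein condensate set into fast rotation fills with quantized vortices. In two dimensions, with rotation speed $\Omega$ and trap $\frac12|x|^2+\frac k4|x|^4$, its equilibrium state minimizes
$$\int_{\mathbb R^2}\frac12|\nabla\psi-i\Omega x^\perp\psi|^2+\Big(\frac{1-\Omega^2}2|x|^2+\frac k4|x|^4\Big)|\psi|^2+\frac G2|\psi|^4$$
among wave functions of mass one. The quartic term lets $\Omega$ exceed $1$, and the gas then moves out to an annulus.

Rougerie [R] studied the regime $k=\varepsilon^3$, $\Omega=1+\beta\varepsilon^2$, $\varepsilon\to0$, within the lowest Landau level (LLL). He proved an upper bound on the energy and left open both the matching lower bound and the formation of a vortex lattice. This paper treats these two questions.

### 1.1 The LLL energy and its Thomas–Fermi limit

For an entire function $f$, set $\varrho_f=|f|^2e^{-|z|^2/\varepsilon}$. After rescaling, the problem of [R] is
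$$\mathcal F[f]=\int_{\mathbb C}\Big(V\varrho_f+\frac G2\varrho_f^2\Big),\qquad F_\varepsilon=\inf\Big\{\mathcal F[f]:\int\varrho_f=1\Big\},$$
with $G>0$ fixed and
$$V(z)=-\beta|z|^2+\tfrac14|z|^4.\tag{1.1}$$

Put $a=(3/4)^{1/4}$. The triangular lattice of covolume one and its Abrikosov constant are
$$\Lambda=\{(ja,(l+j/2)/a):j,l\in\mathbb Z\},\qquad b=\sum_{\lambda\in\Lambda}e^{-\pi|\lambda|^2}\approx1.1596 .$$
The theta-function state with simple zeros on $\Lambda$ has normalized density
$$\varrho_\triangle(x)=\sum_{k\in\Lambda^*}\pm e^{-\pi|k|^2/2}e^{2\pi ik\cdot x},$$
where the sign is $+$ exactly when $k\in2\Lambda^*$. The Thomas–Fermi density and energy are
$$\rho^{\rm TF}=\frac{(\mu-V)_+}{bG},\qquad E^{\rm TF}=\int\Big(V\rho^{\rm TF}+\frac{bG}2(\rho^{\rm TF})^2\Big),$$
with $\mu$ fixed by $\int\rho^{\rm TF}=1$. We write $\mathcal D=\{V<\mu\}$.

We call $V$ *admissible* if it is smooth, tends to $+\infty$ at most polynomially, and
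$$|\{z:\operatorname{dist}(z,\partial\mathcal D)<\delta\}|\le C\delta\qquad(0<\delta\le1).\tag{1.2}$$
No symmetry is assumed, and $\nabla V$ may vanish on $\partial\mathcal D$. The trap (1.1) is admissible for every $\beta$, including the value at which the hole opens.

The earlier results are as follows.

* For (1.1), [R] proves $F_\varepsilon\le E^{\rm TF}+C\varepsilon^{1/4}$, building on Aftalion, Blanc and Nier [ABN].
* For the isotropic harmonic trap, Nguyen and Rougerie [NR] obtained the leading order with an implicit constant in place of $b$.
* Di Fratta and Slastikov [DS1], and independently Cheng [C], identified that constant with $b$, using the Gaussian minorant of [O].
* Still for the isotropic harmonic trap, [DS2] proves $F_\varepsilon=E^{\rm TF}+o(\varepsilon)$ and shows that the bulk is a single crystal. The sequel [DS3] determines the deformation of that crystal and studies its edge. We have seen only parts of [DS3], so for that particular trap some overlap with its edge estimates is possible.

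### 1.2 Main Results

Throughout, $L=(\pi\varepsilon)^{-1/2}$. We coarse-grain with $K_\varepsilon=L^2K(L\,\cdot)$, where $K$ is a universal probability density fixed in Section 2.1.

**Theorem 1.1 (Energy and density up to the edge order).** *Let $V$ be admissible. For small $\varepsilon$,*
$$|F_\varepsilon-E^{\rm TF}|\le C\varepsilon^{3/2},\tag{1.3}$$
*and every $f$ of mass one satisfies*
$$\|K_\varepsilon*\varrho_f-\rho^{\rm TF}\|_{L^2}^2+\int(V-\mu)_+\varrho_f\le C\big(\mathcal F[f]-F_\varepsilon+\varepsilon^{3/2}\big).\tag{1.4}$$
*If $\nabla V\ne0$ somewhere on $\partial\mathcal D$, the first term of (1.4) is at least $c\varepsilon^{3/2}$ for every $f$. The constants $c,C>0$ depend only on $V$ and $G$.*

In the annular regime $\beta\ge(3bG/8\pi)^{1/3}$ of (1.1), this reads
$$F_\varepsilon=\frac35\Big(\frac{3bG}{8\pi}\Big)^{2/3}-\beta^2+O(\varepsilon^{3/2}).$$

**Theorem 1.2 (Optimality of the exponent).** *There are an admissible $V$ and $c>0$ such that $F_\varepsilon\le E^{\rm TF}-c\varepsilon^{3/2}$ for all small $\varepsilon$.*

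The last result concerns the vortices.

**Theorem 1.3 (One crystal around the hole).** *Let $V$ be admissible and $\mathcal D$ connected, as is the case for (1.1). Let $f_\varepsilon$ have mass one and $\mathcal F[f_\varepsilon]\le F_\varepsilon+o(\varepsilon)$. There are rigid motions $\mathcal R_\varepsilon$ such that*
$$\big\|\varrho_{f_\varepsilon}-\rho^{\rm TF}\,\varrho_\triangle(\mathcal R_\varepsilon(L\,\cdot))\big\|_{L^2(\mathbb C)}\to0.\tag{1.5}$$
*Fix a compact subset of $\mathcal D$ and a small $\eta>0$. In that set, all zeros of $f_\varepsilon$ are simple for small $\varepsilon$. All but $o(\varepsilon^{-1})$ of them lie within $\eta\sqrt\varepsilon$ of the lattice $L^{-1}\mathcal R_\varepsilon^{-1}\Lambda$, and all but $o(\varepsilon^{-1})$ sites have exactly one zero within that distance.*

### 1.3 Discussion

We quote three statements from recent preprints. Here $g(k)=e^{-\pi|k|^2}$ and $\hat A(k)=\int A(x)e^{-2\pi ik\cdot x}dx$.

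* **(A)** [O, Theorem 1.2]. There is a real radial Schwartz function $\mathfrak f$ with $\mathfrak f\le g$ and $\hat{\mathfrak f}\ge0$, such that $\mathfrak f=g$ on $\Lambda\setminus\{0\}$ and $\hat{\mathfrak f}=0$ on $\Lambda^*\setminus\{0\}$.
* **(B)** [C, Proposition 4.3], deduced there from the estimates of [O]. The function in (A) can be chosen with $\hat{\mathfrak f}(k)\ge ce^{-C|k|^2}\operatorname{dist}(a^2|k|^2,\mathbb Z)^2$.
* **(C)** The plane rigidity theorem of [DS2]. Let $U\neq0$ be bounded, with $Ue^{\pi|x|^2/2}$ entire. If the Fourier transform of $|U|^2$ is supported in $\{a^2|k|^2\in\mathbb Z\}$, then $|U|^2$ is a multiple of $\varrho_\triangle\circ\mathcal R$ for a rigid motion $\mathcal R$.

The upper bound in (1.3) and Theorem 1.2 use none of these. The rest of Theorem 1.1 uses only (A). Theorem 1.3 uses all three.

As found in [DS1, C], statement (A) turns the quartic energy into a nonnegative Fourier multiplier whose value at the origin is $b$. For an inhomogeneous gas, a gradient term of order $\varepsilon$ appears at low frequency and must be recovered from the high frequencies. We recover it without any information on the vortices. We divide the Wigner function by a regularized profile, in the spirit of Lassoued and Mironescu [LM], and then use an algebraic identity for the Hessian of the multiplier. This is why the geometry of $\mathcal D$ plays no role.

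For the harmonic trap, (1.5) is due to [DS2]. An annulus raises an additional question, since a locally perfect lattice could fail to close up around the hole. The computations of [R] indeed suggest a competition between the lattice and concentric rings. Theorem 1.3 shows that the lattice wins as $\varepsilon\to0$.

We do not determine the coefficient of $\varepsilon^{3/2}$ for the trap (1.1), nor prove that it is nonzero. For that trap, optimality is proved for the density only. We also do not locate the vortices inside the hole.

Section 2.1 collects the tools. Theorem 1.1 is proved in Sections 2.2 and 2.3, and the other two theorems in Sections 2.4 and 2.5.

## 2 Proofs

### 2.1 Rescaling and Preliminary Lemmas

We write $\|\cdot\|$ for the $L^2$ norm, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $A(D)$ for the Fourier multiplier with symbol $A$ and kernel $\check A$. Set
$$u(x)=f(x/L)e^{-\pi|x|^2/2},\quad\rho=|u|^2,\quad s(x)=\frac{\mu-V(x/L)}{bG},\quad\sigma=s_+ .$$
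The mass constraint becomes $\int\rho=L^2$. Under this constraint,
$$\mathcal F[f]-E^{\rm TF}=\frac G{2L^2}\,\mathcal G,\qquad\mathcal G=\int\rho^2-2b\int s\rho+b\int\sigma^2.\tag{2.1}$$
Thus (1.3) means that $\inf\mathcal G=O(1/L)$.

The Bargmann transform [F] identifies $u$ isometrically with a function $\Phi\in L^2(\mathbb R)$:
$$u(x)=2^{1/4}e^{-i\pi x_1x_2}\int\Phi(t)e^{-\pi(x_1-t)^2+2\pi itx_2}dt.\tag{2.2}$$
The Wigner function
$$w(x)=\int\Phi(x_1+t/2)\overline{\Phi(x_1-t/2)}e^{2\pi itx_2}dt$$
is real and square integrable. Moreover $\rho=\gamma*w$, where $\gamma=2e^{-2\pi|x|^2}$ and $\hat\gamma=g^{1/2}$.

For real $v\in L^2$, bounded $\phi$ and an even symbol $A$, define
$$Q_v(\phi,A)=\iint\phi(x)\check A(y)\,v(x+y/2)\,v(x-y/2)\,dx\,dy .$$
Let $A^\sharp(k)=\hat A(k^\perp)$. An even Schwartz symbol is called *null* if $A^\sharp=-A$. In particular, $A-A^\sharp$ is always null.

**Lemma 2.1 (Wigner functions).**

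*(i) If $A$ is null, then $Q_w(\phi,A)=0$ for every bounded $\phi$.*

*(ii) If $\psi$ is supported in $B(x_0,1)$, then $|\int\psi w|\le C\|\psi\|_{C^4}(\langle\cdot\rangle^{-4}*\rho)(x_0)$.*

*Proof.* (i) It suffices that $S_x(y)=w(x+y/2)w(x-y/2)$ satisfy $S_x^\sharp=S_x$. This is a known identity for pure states [SO]. To check it, take $x=0$ by covariance and write
$$S_0(y)=2\iint\Phi(\tfrac{c+y_1-t}2)\Phi(\tfrac{c-y_1+t}2)\,\overline{\Phi(\tfrac{-c+y_1+t}2)\Phi(\tfrac{-c-y_1-t}2)}\,e^{-2\pi ity_2}\,dc\,dt.$$
The product of the four factors is symmetric in $(y_1,t)$, which is equivalent to the identity.

(ii) Expand $\Phi$ in Gaussian coherent states. The coefficient of the state at $x$ has modulus $|u(x)|$. The cross Wigner function of the states at $x$ and $y$ is $\gamma(\cdot-\frac{x+y}2)$ times a plane wave whose frequency has length $|x-y|$. Four integrations by parts give
$$\Big|\int\psi w\Big|\le C\|\psi\|_{C^4}\iint|u(x)||u(y)|\langle x-y\rangle^{-4}e^{-|\frac{x+y}2-x_0|^2}dx\,dy.$$
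Conclude with $2|u(x)||u(y)|\le\rho(x)+\rho(y)$. ∎

With $\mathfrak f$ from (A), set $W=g-\mathfrak f+\hat{\mathfrak f}\ge0$. Poisson summation gives $W(0)=b$. Since $W-g$ is null,
$$\int\rho^2=\langle w,g(D)w\rangle=\langle w,W(D)w\rangle.\tag{2.3}$$

**Lemma 2.2 (Structure of the multiplier).** *We have $W=\sum_{n=0}^2m_n^2$, with $m_n$ real and radial and $|D^jm_n|\le C\langle k\rangle^{-100}$ for $j\le100$.*

*Let $\mathcal I$ be the linear span of the symbols $m_nN$, where $N$ is one of $m_n$, $k_ik_jm_n$, $k_i\partial_jm_n$, $\partial_i\partial_jm_n$. Then*
$$\partial_i\partial_jW=A_{ij}+B_{ij},\qquad A_{ij}\text{ null},\quad B_{ij}\in\mathcal I,\quad B_{ij}(0)=-2\pi b\,\delta_{ij}.\tag{2.4}$$

*Proof.* Bony [B, Théorème 1] proved that a nonnegative $C^{2p}$ function on an open interval is a sum of two squares of $C^p$ functions. Apply this, with $p=100$, to the smooth function equal to $W|_{|k|=1/t}$ for $t>0$ and to $0$ for $t\le0$. The resulting functions $h_1,h_2$ vanish for $t\le0$, so $h_n^{(j)}(t)=O(t^{100-j})$.

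Take a smooth radial partition $\chi^2+\tilde\chi^2=1$, with $\chi=1$ near $0$ and $\chi$ compactly supported in $\{W>0\}$. Then $m_0=\chi\sqrt W$ and $m_n=\tilde\chi\,h_n(1/|k|)$ have the required properties.

Write $\equiv$ for equality modulo null symbols, and let $X=k_1\partial_1-k_2\partial_2$. Since $W-g$ is null,
$$\partial_1^2(W-g)\equiv(\partial_1^2(W-g))^\sharp=4\pi^2k_2^2(W-g).$$
The map $\sharp$ commutes with linear changes of variables of determinant one, so $X(W-g)$ is null too. Hence
$$\partial_1^2W\equiv4\pi^2k_2^2W-2\pi(1+X)g\equiv4\pi^2k_2^2W-2\pi(1+X)W.$$
The last symbol lies in $\mathcal I$ and equals $-2\pi b$ at the origin. Rotation and polarization give (2.4). ∎

Fix $0<k_0<a/4$ such that $W>0$ on $\overline{B(0,3k_0)}$. Fix a radial Schwartz function $K\ge0$ with $\int K=1$ and $\operatorname{supp}\hat K\subset B(0,k_0)$. Set
$$\sigma_0=K*\sigma,\qquad d(x)=\operatorname{dist}(x,L\partial\mathcal D),\qquad\omega_j=L^{-j}\langle x/L\rangle^{-4}+L^{-1}\langle d\rangle^{-4}\quad(j=2,3).$$
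By (1.2), $|\{d<t\}|\le C(Lt+t^2)$. Therefore
$$\int\langle d\rangle^{-3}\le CL,\qquad\int\omega_2\le C,\qquad\|\omega_2\|^2\le C/L .$$
Let $\tilde s$ be $s$ multiplied by a nonnegative cutoff at scale $L$, equal to one on a large disc containing $L\overline{\mathcal D}$. Then $\sigma=\tilde s_+$ and $D^j\tilde s=O(L^{-j})$.

**Lemma 2.3 (Estimates on the profile).**

*(i) For a Schwartz function $\Psi$, we have $\Psi*\sigma=1_{L\mathcal D}\,\Psi*\tilde s+O(L^{-1}\langle d\rangle^{-4})$. In particular $|\Psi*\sigma|\le C\omega_j$ if $\hat\Psi=O(|k|^j)$, for $j=2,3$.*

*(ii) $\int\min(|k|^2,|k|^4)|\hat\sigma|^2\le C/L$. Hence $\|\sigma_0-\sigma\|^2$, $\|D^2\sigma_0\|^2$ and $\|\nabla\sigma\|^2-\|\nabla\sigma_0\|^2$ are $O(1/L)$.*

*(iii) $\int|\nabla\sigma_0|^4(\sigma_0+t)^{-2}\le C/L$, uniformly in $t>0$.*

*Proof.* (i) If $x\in L\mathcal D$, the function $\sigma-\tilde s$ vanishes on $B(x,d(x))$ and has Lipschitz constant $C/L$. If $x\notin L\mathcal D$, the same holds for $\sigma$. This gives the first claim, and Taylor's formula gives the second.

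(ii) The integral is at most $C\int_{|h|\le1}\|\nabla\sigma(\cdot+h)-\nabla\sigma\|^2dh$. The difference is $O(L^{-1})$ on $\{d\le1\}$, which has area $O(L)$. Elsewhere it is $O(L^{-2})$ and supported in a set of area $O(L^2)$.

(iii) This is an inequality of Lions–Villani type [LV]. With $r=\sigma_0+t$,
$$\int\frac{|\nabla r|^4}{r^2}=\int\frac{\operatorname{div}(|\nabla r|^2\nabla r)}r\le C\|D^2r\|\Big(\int\frac{|\nabla r|^4}{r^2}\Big)^{1/2}.\qquad∎$$

### 2.2 Lower Bound on the Energy

For $1\le\ell\le L$, define
$$r=\sigma_0+\frac\ell L,\qquad\tilde w=w-\sigma_0,\qquad v=\frac{\tilde w}r,\qquad T=\sum_n\|r\,m_n(D)v\|^2<\infty .$$

**Proposition 2.4 (Coercivity).** *For a sufficiently large fixed $\ell$, all $L\ge\ell$ and all $u$,*
$$\mathcal G\ge\tfrac12T+2b\int s_-\rho-\frac CL .$$

*Proof.* Until the last step, constants do not depend on $\ell$, $L$ or $u$. We call a term *negligible* if it is $O(\ell/L+T/\ell)$, and write $\approx$ for equality up to such terms. A weight $\phi$ is *temperate* if $\phi(x)\le C\langle x-y\rangle^5\phi(y)$.

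We have $\ell/L\le r\le C\min(1,(\ell+d)/L)$ and $|D^jr|\le C/L$ for $j\ge1$. In particular $r(x)\le C\langle x-y\rangle r(y)$. Lemma 2.3 gives $|D^2r|\le C\omega_2$ and $|D^jr|\le C\omega_3$ for $j\ge3$. Thus every product $|D^ir||D^jr|$ with $i+j\ge3$ is bounded by a multiple of
$$\omega=\omega_2/L+r\omega_3 .$$
The weights $\omega$ and $\omega/r$ are temperate, and
$$\int\omega\le C\ell/L,\qquad\omega\le Cr^2/\ell.\tag{2.5}$$

*Step 1: what $T$ controls.* Choose $P\in C_c^\infty(B(0,3k_0))$ equal to one on $B(0,2k_0)$. Since $r$ has spectrum in $B(0,k_0)$, we have $K*\tilde w=K*(rP(D)v)$. Write $P=\sum_n(Pm_n/W)m_n$. Young's inequality and the bound on $r(x)/r(y)$ give
$$\|K*\tilde w\|^2\le CT.\tag{2.6}$$

Let $Z=\langle\cdot\rangle^{-4}*|K*\tilde w|$, so that $\|Z\|^2\le CT$. Since $K\ge0$ and $K*\rho=\gamma*K*(\sigma_0+\tilde w)$,
$$\langle\cdot\rangle^{-4}*\rho\le C\langle\cdot\rangle^{-4}*K*\rho\le C(r+Z).$$
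The weight $\Theta=1+Z/r$ is temperate, and Lemma 2.1(ii) gives
$$\Big|\int\psi v\Big|\le C\|\psi\|_{C^4}\Theta(x)\qquad\text{if }\operatorname{supp}\psi\subset B(x,1).\tag{2.7}$$
By (2.5), $\int\omega\Theta^2$ is negligible.

*Step 2: three kinds of negligible terms.*

(a) Suppose that $E(x,y)$ and its derivatives up to order $8$ are $O(\omega(x)\langle y\rangle^{-20})$. Use a partition of unity at scale one in each of the variables $x\pm y/2$, and apply (2.7) twice. This gives
$$\Big|\iint E(x,y)v(x+y/2)v(x-y/2)\Big|\le C\int\omega\Theta^2\approx0 .$$

(b) Suppose $|\psi|\le C\omega_2$ and $|D^j\psi|\le C\omega/r$ for $1\le j\le5$. By (2.6) and (2.7),
$$|\langle\tilde w,\psi\rangle|\le|\langle K*\tilde w,\psi\rangle|+|\langle rv,\psi-K*\psi\rangle|\le C\sqrt{T/L}+C\int\omega\Theta\approx0 .$$

(c) Let $\phi$ be $r\,\partial_i\partial_jr$ or $\partial_i\partial_j(r^2)$, and let $m_nN$ be a generator of $\mathcal I$. All derivatives of $\phi$ of positive order are $O(\omega)$. The form $\int\phi\,(m_n(D)v)(N(D)v)$ has kernel
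$$\int\phi(x+t)\check m_n(t-y/2)\check N(t+y/2)\,dt.$$
Replacing $\phi(x+t)$ by $\phi(x)$ gives the kernel of $Q_v(\phi,m_nN)$, with an error covered by (a).

Now $|N(D)v|\le C\Theta$. Lemma 2.3 gives $\int\phi^2r^{-2}\le C/L$, and pointwise $\phi^2r^{-4}\le C\ell^{-2}$. By the Cauchy–Schwarz inequality the form is at most $CT^{1/2}(L^{-1}+T\ell^{-2})^{1/2}$ in absolute value. Hence $Q_v(\phi,B)\approx0$ for each $B\in\mathcal I$.

*Step 3: factoring out the profile.* Let $H=\langle rv,W(D)rv\rangle$, and put
$$J(t,y)=\sum_n\check m_n(t-y/2)\check m_n(t+y/2).$$
This function is even in $t$, and $\int J\,dt=\check W(y)$. As a quadratic form in $v$, the difference $H-T$ has kernel
$$\int\big[r(x+y/2)r(x-y/2)-r(x+t)^2\big]J(t,y)\,dt .$$
Expand the bracket to second order in $(t,y)$. The Taylor remainder is covered by (a), and the term linear in $t$ integrates to zero. With subscripts on $r$ denoting derivatives, and repeated indices summed, the quadratic term is
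$$\tfrac14(rr_{ij}-r_ir_j)y_iy_j-\tfrac12(r^2)_{ij}t_it_j=\tfrac12rr_{ij}y_iy_j-\tfrac14(r^2)_{ij}\sum_\pm(t\pm y/2)_i(t\pm y/2)_j .$$
The last sum produces multiples of the symbols $m_n\partial_i\partial_jm_n$, so it is negligible by (c). By (2.4) and (c) again,
$$H-T\approx-\frac1{8\pi^2}Q_v(rr_{ij},\partial_i\partial_jW)\approx-\frac1{8\pi^2}Q_v(rr_{ij},A_{ij})\approx-\frac1{8\pi^2}Q_{\tilde w}(r_{ij}/r,A_{ij}).$$
The last step is (a), applied to the kernel
$$(r_{ij}/r)(x)\,[r(x)^2-r(x+y/2)r(x-y/2)]\,\check A_{ij}(y).$$

By Lemma 2.1(i), $Q_w(r_{ij}/r,A_{ij})=0$. Insert $w=\tilde w+\sigma_0$. The cross term is $2\langle\tilde w,\psi\rangle$, where
$$\psi(x)=\int(r_{ij}/r)(x-y/2)\,\check A_{ij}(y)\,\sigma_0(x-y)\,dy .$$
This function is $O(\omega_2)$ and its derivatives are $O(\omega_3+\omega_2/(Lr))$, so (b) applies. Therefore
$$H-T\approx\frac1{8\pi^2}Q_{\sigma_0}(r_{ij}/r,A_{ij}).$$
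Finally, $\sigma_0(x+y/2)\sigma_0(x-y/2)/r(x)=\sigma_0(x)+O(\langle y\rangle^2\ell/L)$ and $\int|D^2r|\le C$. Since $A_{ij}(0)=\frac12(\Delta W(0)+4\pi b)\delta_{ij}$, we obtain
$$H\approx T+\frac{A_{ij}(0)}{8\pi^2}\int\sigma_0\,\partial_i\partial_j\sigma_0\approx T-\frac{\Delta W(0)+4\pi b}{16\pi^2}\|\nabla\sigma\|^2.\tag{2.8}$$

*Step 4: cancellation of the gradient terms.* By (2.1) and (2.3),
$$\mathcal G=H+2b\int s_-\rho+2\langle\tilde w,W(D)\sigma_0-b\gamma*\sigma\rangle+\int\big(W\hat K^2-2bg^{1/2}\hat K+b\big)|\hat\sigma|^2 .$$
Since $W\hat K-bg^{1/2}=O(|k|^2)$, the third term is negligible by Lemma 2.3(i) and (b). The symbol in the last term is
$$\tfrac14(\Delta W(0)+4\pi b)|k|^2+O(\min(|k|^2,|k|^4)).$$
By Lemma 2.3(ii), it cancels the gradient term of (2.8) up to $O(1/L)$. Thus
$$\mathcal G=T+2b\int s_-\rho+O(\ell/L+T/\ell),$$
and it remains to fix $\ell$ large. ∎

### 2.3 Construction of Trial States

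We modulate the classical superposition of rows of Landau orbitals [A, KRA]. Fix $\theta\in\mathbb R$, put $t_n=n+\theta$, and write
$$\int_\theta\phi=a\sum_n\int\phi(at_n,y)\,dy.$$
Let $\alpha_n=\alpha(at_n,\cdot)$ be real Schwartz functions, rapidly decreasing in $n$, with spectrum in $(-a/4,a/4)$. Define $u$ by (2.2), with
$$\Phi(t)=\sqrt a\sum_ni^{n^2}\hat\alpha_n(t-at_n).$$
The terms have disjoint supports, so $\int\rho=\int_\theta\alpha^2$.

**Lemma 2.5 (Energy of modulated rows).** *There is a complex measure $\nu$, independent of $\alpha$ and with finite absolute moments of all orders, such that*
$$\int\rho^2=\int d\nu(h,h')\int_\theta\alpha(x)\alpha(x+h)\alpha(x+h')\alpha(x+h+h').\tag{2.9}$$
*It is symmetric in $(h,h')$ and is carried by the sets $\{h_1=ja,\ h_1'=la\}$, which have mass $a(-1)^{jl}q^{j^2+l^2}$, where $q=e^{-\pi a^2}$. It satisfies*
$$\int d\nu=b,\qquad\int h\otimes h\,d\nu=\frac b{4\pi}I.$$
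*Moreover,*
$$\int\tilde s\rho=\int_\theta\Big(\tilde s+\frac{\Delta\tilde s}{8\pi}\Big)\alpha^2+O\Big(L^{-4}\int_\theta\alpha^2+L^{-2}\int_\theta|\partial_2\alpha|^2\Big).\tag{2.10}$$

*Proof.* Gaussian integration in (2.2) gives
$$\int\rho^2=\iiint e^{-\pi(\tau^2+\tau'^2)}\Phi(t)\overline{\Phi(t+\tau)\Phi(t+\tau')}\,\Phi(t+\tau+\tau')\,dt\,d\tau\,d\tau'.$$
By the support condition, only rows $n,n+j,n+l,n+j+l$ interact. Their phases multiply to $(-1)^{jl}$.

Take $\chi\in C_c^\infty$ equal to one on $[-a/2,a/2]$, and define $\Gamma_j$ by
$$\int\Gamma_j(\eta)e^{2\pi i\tau\eta}d\eta=\chi(\tau)e^{-\pi(ja+\tau)^2}.$$
Fourier inversion yields (2.9), with $h=(ja,\eta)$, $h'=(la,\eta')$ and
$$d\nu=a\sum_{j,l}(-1)^{jl}\Gamma_l(\eta)\Gamma_j(\eta')\,d\eta\,d\eta'.$$
For small $k$, Poisson summation in $l$ gives
$$\int e^{2\pi ik\cdot h}d\nu=\sum_{\lambda\in\Lambda}g(\lambda)e^{2\pi ik\cdot\lambda}.$$
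The function $\vartheta(t)=\sum_\Lambda e^{-\pi t|\lambda|^2}$ satisfies $\vartheta(t)=t^{-1}\vartheta(1/t)$. Differentiating at $t=1$ gives $\sum|\lambda|^2g(\lambda)=b/2\pi$, and the moments follow from the sixfold symmetry.

For $|k_2|<a/2$, distinct rows do not interact in $\hat w(k)$. Therefore
$$\begin{aligned}\hat w(k)&=\int_\theta e^{-2\pi ik\cdot x}\alpha(x_1,x_2+\tfrac{k_1}2)\alpha(x_1,x_2-\tfrac{k_1}2)\\&=\cos(\pi k_1k_2)\int_\theta e^{-2\pi ik\cdot x}\alpha^2+O\Big(k_1^2\int_\theta|\partial_2\alpha|^2\Big).\end{aligned}$$
Everywhere, $|\hat w|\le\int\rho$. Now (2.10) follows from Plancherel's formula, since $\int|k|^j|\hat{\tilde s}|=O(L^{-j})$ and $\gamma*\tilde s=\tilde s+\Delta\tilde s/8\pi+O(L^{-4})$. ∎

By (2.2), $|u(x)|\le C_N\int_\theta\langle x-\cdot\rangle^{-N}|\alpha|$ for every $N$. In both applications below, replacing $s$ by $\tilde s$ therefore costs less than any power of $1/L$. We will expand (2.9) using the identity
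$$c_1c_2c_3c_4=\tfrac14\sum_ic_i^4-\tfrac14(c_1^2-c_4^2)^2-\tfrac14(c_2^2-c_3^2)^2-\tfrac12(c_1c_4-c_2c_3)^2.\tag{2.11}$$

*Proof of Theorem 1.1.*

*Step 1: the amplitude.* Lemma 2.3 and the inequality $|\sqrt\sigma-\sqrt{\sigma_0}|^2\le|\sigma-\sigma_0|$ give
$$\|\sqrt\sigma(\cdot+h)-\sqrt\sigma\|_{L^4}^4\le C\langle h\rangle^4/L .$$
This difference is supported in a set of area $O(L^2)$, so its squared $L^2$ norm is $O(\langle h\rangle^2L^{1/2})$. Hence
$$\sigma_0-(K*\sqrt\sigma)^2=\tfrac12\iint K(h)K(h')\big(\sqrt\sigma(\cdot-h)-\sqrt\sigma(\cdot-h')\big)^2dh\,dh'$$
is nonnegative, $O(L^{-1/2})$ in $L^2$, and $O(L^{1/2})$ in $L^1$.

Take $\alpha=\lambda K*\sqrt\sigma$, with $\lambda>0$ chosen so that $p=\alpha^2$ has integral $L^2$. Then $\lambda=1+O(L^{-3/2})$. Since $p-\sigma_0$ has bounded spectrum, we get
$$\|p-\sigma_0\|_{H^2}^2+\|\nabla\alpha\|_{L^4}^4\le C/L,\qquad\|\nabla\alpha\|^2\le CL^{1/2},\qquad p\le2\sigma_0 .$$
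As $4k_0<1/a$, Poisson summation allows us to replace $\int_\theta$ by $\int$. This is exact in the mass and in (2.9), and holds up to any power of $1/L$ in (2.10).

*Step 2: the energy.* Apply (2.11) to the four factors in (2.9). We have
$$2(c_1c_4-c_2c_3)=(c_1^2+c_4^2-c_2^2-c_3^2)-(c_1-c_4)^2+(c_2-c_3)^2,$$
so the last square in (2.11) has integral $O((|h|+|h'|)^4/L)$. For the other two squares, Plancherel's formula gives
$$\|p(\cdot+y)-p\|^2=\|y\cdot\nabla p\|^2+O(|y|^4\|D^2p\|^2).$$
Use this with $y=h\pm h'$ and integrate against $\nu$:
$$\int\rho^2=b\|p\|^2-\frac b{4\pi}\|\nabla p\|^2+O(1/L).$$
Together with (2.10), this gives
$$\mathcal G=b\|p-\sigma\|^2+2b\int\tilde s_-p-\frac b{4\pi}\Big(\|\nabla p\|^2+\int p\,\Delta\tilde s\Big)+O(1/L).$$
The first term is $O(1/L)$. So is the second, because $\tilde s_-p\le CL^{-2}\langle d\rangle^{-3}$. For the third,
$$\|\nabla p\|^2=\|\nabla\sigma_0\|^2-2\int(p-\sigma_0)\Delta\sigma_0+\|\nabla(p-\sigma_0)\|^2=\|\nabla\sigma\|^2+O(1/L),$$
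$$\int p\,\Delta\tilde s=\int\sigma\,\Delta\tilde s+O(1/L)=-\|\nabla\sigma\|^2+O(1/L).$$
Thus $\mathcal G=O(1/L)$ for the trial state. With Proposition 2.4, this proves (1.3).

*Step 3: the density.* For any state, (2.6) and Lemma 2.3(ii) give $\|K*\rho-\sigma\|^2\le C(T+1/L)$. Then (1.4) follows from Proposition 2.4 and (1.3).

For the reverse bound, take a radial $\Psi\neq0$ with $\hat\Psi\in C_c^\infty(\{|k|>k_0\})$ and $|\hat\Psi|\le1$. Then $\|K*\rho-\sigma\|\ge\|\Psi*\sigma\|$. Let $z$ run over a compact regular arc of $\partial\mathcal D$, with inner normal $n$. Uniformly for bounded $t$,
$$L\,(\Psi*\sigma)(Lz+tn)\to\frac{|\nabla V(z)|}{bG}\int\Psi(y)(t-y_1)_+\,dy .$$
The limit is not identically zero, since its second derivative in $t$ is a nonzero multiple of a marginal of $\Psi$. The rescaled arc has length of order $L$, so $\|\Psi*\sigma\|^2\ge c/L$. ∎

### 2.4 A Straight Edge with Negative Energy

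*Proof of Theorem 1.2.* Choose $\zeta\in C_c^\infty(\mathbb R)$ that is positive on $(-1,1)$, zero elsewhere and equal to one near $0$, with $\int(z_1)_+\zeta(z_1)^2\zeta(z_2)^2dz=1$. Let
$$V=-bG\,z_1\zeta(z_1)^2\zeta(z_2)^2+V_\infty,$$
where $V_\infty\ge0$ is smooth, vanishes on a large disc and equals $|z|^2$ near infinity. Then $\mu=0$ and $\mathcal D=(0,1)\times(-1,1)$, so $V$ is admissible.

Take $\theta=0.88$ and $c_n=\sqrt{p_n}$, where
$$p_n=0\ \ (n\le-2),\qquad p_{-1}=0.0004,\qquad p_0=0.864,\qquad p_n=t_n\ \ (n\ge1).$$
Put $\tilde c_n=c_n\zeta(at_n/L)$ and $P(t)=t\,\zeta(at/L)^2$. We use the amplitude
$$\alpha_n(y)=\sqrt{a/L}\;\tilde c_n\,\zeta(y/L).$$
Smoothly truncating its spectrum in $y$, as Lemma 2.5 requires, changes all quantities by less than any power of $1/L$. Constants in the remainders below grow polynomially in $h,h'$, so they can be integrated against $|\nu|$.

*Step 1: reduction to a numerical constant.* For $m\ge0$, the midpoint rule applied to the terms $n\ge1$ gives
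$$\sum_n(\tilde c_{n+m}^2-\tilde c_n^2)^2=m^2\int_0^\infty P'^2-2\delta_m+O(1/L),$$
$$\delta_m=\frac{m^2}2\Big(\theta+\frac{m+1}2\Big)-\frac12\sum_{n\le0}(p_{n+m}-p_n)^2 .$$
By (2.11), for $j,l\ge0$,
$$\sum_n\tilde c_n\tilde c_{n+j}\tilde c_{n+l}\tilde c_{n+j+l}=\sum_n\tilde c_n^4-\frac{j^2+l^2}2\int_0^\infty P'^2+e_{jl}+O(1/L),$$
$$e_{jl}=\tfrac12(\delta_{j+l}+\delta_{|j-l|})-\tfrac12\sum_n(c_nc_{n+j+l}-c_{n+j}c_{n+l})^2 .$$
For $n\ge1$, the last summand is at most $j^2l^2/(4t_n^2)$. Where the cutoff acts, the summand is $O(L^{-2})$ with or without it, which justifies its removal. The fourfold sum depends only on $|j|$ and $|l|$, and we extend $e_{jl}$ accordingly.

The integral in $y$ of the four factors $\zeta$ equals
$$L\int\zeta^4-\frac{\eta^2+\eta'^2}{2L}\int|(\zeta^2)'|^2+O(L^{-3}).$$
Inserting these expansions in (2.9), and using (2.10), we find
$$\int\rho^2=b\int_\theta\alpha^4-\frac b{4\pi}\|\nabla\sigma\|^2+\frac{a^4\int\zeta^4}L\sum_{j,l}(-1)^{jl}q^{j^2+l^2}e_{jl}+O(L^{-2}),$$
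$$\int s\rho=\int_\theta s\alpha^2-\frac1{8\pi}\|\nabla\sigma\|^2+O(L^{-2}).$$
The Euler–Maclaurin formula gives
$$\sum_n\big(\tilde c_n^4-2P(t_n)\tilde c_n^2\big)+\int_0^\infty P^2=e_*+O(1/L),$$
$$e_*=\tfrac13\theta(\theta-\tfrac12)(\theta-1)+(p_0-\theta)^2+p_{-1}^2+2(1-\theta)p_{-1}.$$
Since $b=a\sum(-1)^{jl}q^{j^2+l^2}$, we conclude that
$$\mathcal G=\frac{a^4\int\zeta^4}L\,\Sigma+O(L^{-2}),\qquad\Sigma=\sum_{j,l\in\mathbb Z}(-1)^{jl}q^{j^2+l^2}(e_*+e_{jl}).$$
The mass is $L^2+O(1)$, and $\int\rho^2-b\int s\rho=O(1)$. Normalizing the state therefore changes $\mathcal G$ by $O(L^{-2})$. It remains to prove that $\Sigma<0$.

*Step 2: the sign.* We have $0.06582<q=e^{-\pi\sqrt3/2}<0.06583$. The following values are exact:
$$e_*=-0.01302384,\quad\delta_1=0.05096944,\quad\delta_2=0.58817584,\quad\delta_3=2.12537584 .$$
In $\sum_n(p_n-c_{n-1}c_{n+1})^2$, the terms $n=-1,0,1,2$ are smaller than $10^{-6}$, $0.69987$, $0.09155$ and $0.03211$ respectively. The remaining terms sum to at most
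$$\sum_{n\ge3}\frac1{4(t_n^2-1)}=\frac18\Big(\frac1{2.88}+\frac1{3.88}\Big)<0.07562 .$$
Hence $e_{11}>-0.15552$.

Now let $N=j^2+l^2\ge8$. The bound $|\delta_m|\le\frac12(m+2)^3$ shows that the first part of $e_{jl}$ is at most $1.7N^2$ in absolute value. The second part is at most $(|j|+|l|+2)^3/6+N^2/32$. Thus $|e_*+e_{jl}|\le3N^2$. There are at most $2N$ pairs for each $N$, so these terms contribute at most $\sum_{N\ge8}6N^3q^N<2\cdot10^{-6}$.

| Type of $(j,l)$ | Total weight | $e_{jl}$ | Upper bound on the contribution to $\Sigma$ |
|---|---|---|---|
| $(0,0)$ | $1$ | $0$ | $-0.013023$ |
| $(1,0)$ | $4q$ | $\delta_1$ | $0.009992$ |
| $(1,1)$ | $-4q^2$ | $>-0.15552$ | $0.002922$ |
| $(2,0)$ | $4q^4$ | $\delta_2$ | $0.000044$ |
| $(2,1)$ | $8q^5$ | $\le(\delta_1+\delta_3)/2$ | $0.000011$ |
| all others | | | $0.000002$ |

The last column sums to $-0.000052$, so $\Sigma<0$. ∎

### 2.5 Crystallization

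*Proof of Theorem 1.3.* Choose $\mathfrak f$ as in (B). By Theorem 1.1 and Proposition 2.4, $T\to0$. Hence $Z\to0$ uniformly, $\rho=\gamma*w$ is uniformly bounded, and $\Theta$ is bounded on $L\mathcal K$ for each compact $\mathcal K\subset\mathcal D$. We may pass to subsequences, since (1.5) says that an infimum over rigid motions tends to zero.

*Step 1: local limits.* Let $x_L/L\to z_0\in\mathcal D$. Along a subsequence, the magnetic translates of $u$ centred at $x_L$ converge locally uniformly to a bounded LLL field $U$. By (2.7), we may also assume that $v(x_L+\cdot)$ converges to a tempered distribution $v_\infty$. Then
$$|U|^2=\rho^{\rm TF}(z_0)(1+\gamma*v_\infty),$$
and $T\to0$ gives $W(D)v_\infty=0$. By (B), the spectrum of $v_\infty$ lies in $\{a^2|k|^2\in\mathbb Z\}\setminus\{0\}$. By (C),
$$|U|^2=\rho^{\rm TF}(z_0)\,\varrho_\triangle\circ\mathcal R\tag{2.12}$$
for some rigid motion $\mathcal R$. We must show that these local lattices fit together.

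Let $\chi$ be smooth and radial, supported in $\{\frac12<a^2|k|^2<\frac32\}$, and equal to one near $|k|=1/a$. Put $Y=-\chi(D)v$. Its local limits are $Y_\triangle\circ\mathcal R$, where $Y_\triangle$ is the sum of $e^{2\pi ik\cdot x}$ over the six shortest nonzero vectors of $\Lambda^*$. The function $Y_\triangle^2$ has mean $6$, and $\chi(D)(Y_\triangle^2)=2Y_\triangle$.

Set $y(z)=Y(Lz)$. Since the centres $x_L$ were arbitrary, for every real $\phi\in C_c^\infty(\mathcal D)$ we have
$$\int\phi\,y^2\to6\int\phi,\qquad\big\|\chi(D/L)\big((\phi y)^2\big)-2\phi^2y\big\|\to0.\tag{2.13}$$

*Step 2: a Helmholtz equation.* The symbol $W$ vanishes on the circle $|k|=1/a$. So on the support of $\chi$ we can write $m_n=(|k|^2-a^{-2})\tilde m_n$, and $\sum\tilde m_n^2\ge c$ by (B). Thus
$$(|k|^2-a^{-2})\chi=\sum_n\frac{\chi\tilde m_n}{\sum_j\tilde m_j^2}\,m_n .$$
As in (2.6), it follows that $\|r(\Delta+4\pi^2a^{-2})Y\|^2\le CT$. With $\kappa=L/a$, this gives
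$$\|(\Delta+4\pi^2\kappa^2)y\|_{L^2(\mathcal K)}=o(L).\tag{2.14}$$
On $\mathcal K$ we also have $|y|\le C$ and $|\nabla y|\le CL$. Therefore
$$\big\|\langle|k|-\kappa\rangle\widehat{\phi y}\big\|\le C_\phi.\tag{2.15}$$

*Step 3: resonant frequencies.* Let $R$ be the rotation by $\pi/3$, so that $k=Rk+R^{-1}k$. Fix $M_0$, and let $\mathcal A=\{||k|-\kappa|\le M_0\}$. For $k\in\mathcal A$ and $M$ large compared with $M_0$,
$$\int_{\min_\pm|p-R^{\pm1}k|>M}\frac{dp}{\langle|p|-\kappa\rangle^2\langle|k-p|-\kappa\rangle^2}\le\frac CM+\frac CL .$$
Indeed, $p\mapsto(|p|,|k-p|)$ is bi-Lipschitz on the discs of radius $cL$ centred at $R^{\pm1}k$. Outside these discs, one of the two brackets is at least of order $L$.

Write $h=\widehat{\phi y}$, and apply the Cauchy–Schwarz inequality and (2.15) to the corresponding part of $h*h$. With (2.13), we obtain
$$\widehat{\phi^2y}(k)=\int_{|p|\le M}h(Rk+p)\,h(R^{-1}k-p)\,dp+O(M^{-1/2})+o(1)\quad\text{in }L^2(\mathcal A).\tag{2.16}$$

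Fix $\phi\ne0$, and suppose that $\|h\|_\infty\to0$ along a subsequence. The integral in (2.16) has $L^2$ norm at most $\pi M^2\|h\|_\infty\|h\|$, which tends to zero. Let $M\to\infty$, and then $M_0\to\infty$ using (2.15) for $\phi^2$. We get $\phi^2y\to0$ in $L^2$, which contradicts (2.13).

There are therefore frequencies at which $|h|\ge c$. Since $h$ is uniformly Lipschitz, (2.15) keeps them at bounded distance from the circle $|k|=\kappa$. Project them onto this circle, call the result $\xi_0$, and put $\xi_j=R^j\xi_0$. Along a subsequence,
$$\xi_j/\kappa\to n_j,\qquad ye^{-2\pi i\xi_j\cdot z}\rightharpoonup B_j\quad\text{in }L^2_{\rm loc}(\mathcal D),$$
with $B_0\not\equiv0$ and $B_{j+3}=\overline{B_j}$.

*Step 4: the amplitudes.* For every $\phi$, the functions $h(\xi_j+\cdot)$ converge locally uniformly to $\widehat{\phi B_j}$. Pass to the limit in (2.16) near $\xi_j$, and let $M\to\infty$. Also test (2.14) against $\phi e^{-2\pi i\xi_j\cdot z}$. These two operations give
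$$B_j=B_{j-1}B_{j+1},\qquad n_j\cdot\nabla B_j=0 .$$
By the first relation, at almost every point the moduli $|B_j|$ are all $0$ or all $1$. By the second, $B_j$ is locally a function of $\tau_j=n_j^\perp\cdot z$ alone. The common modulus is therefore locally constant. It equals $1$ everywhere, because $\mathcal D$ is connected and $B_0\not\equiv0$.

Now $B_0B_2B_4=1$ and $\tau_0+\tau_2+\tau_4=0$. This is the Cauchy–Pexider equation, whose measurable unimodular solutions are, locally,
$$B_j=e^{i(\vartheta_j+\lambda\tau_j)},\qquad\vartheta_0+\vartheta_2+\vartheta_4\in2\pi\mathbb Z,$$
with one real $\lambda$. The constants $\lambda$ and $e^{i\vartheta_j}$ agree on overlapping discs, so these formulas hold on all of $\mathcal D$. Simple connectivity is not needed.

Since $\sum|B_j|^2=6$, the first limit in (2.13) shows that $y-\sum B_je^{2\pi i\xi_j\cdot z}\to0$ strongly in $L^2_{\rm loc}(\mathcal D)$. A rotation by the angle $\lambda/(2\pi\kappa)$ absorbs $\lambda$, and a translation absorbs the phases $\vartheta_j$. Hence there are rigid motions such that
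$$y-Y_\triangle(\mathcal R_\varepsilon(L\,\cdot))\to0\quad\text{in }L^2_{\rm loc}(\mathcal D).$$

*Step 5: conclusion.* For $z$ outside a subset of $\mathcal K$ of measure $o(1)$, the difference $Y-Y_\triangle\circ\mathcal R_\varepsilon$ is uniformly $o(1)$ in $L^2(B(Lz,1))$. A function $Y_\triangle\circ\mathcal R$ is analytic, and it determines the lattice $\mathcal R^{-1}\Lambda$ as its set of maxima. At such points, the lattice in (2.12) is thus the limit of the one given by $\mathcal R_\varepsilon$.

This proves convergence in measure on $\mathcal K$, hence in $L^2(\mathcal K)$, because the densities are bounded. The mass outside $\mathcal K$ then tends to $\int_{\mathcal K^c}\rho^{\rm TF}$, which can be made arbitrarily small. Boundedness of the densities now gives (1.5).

By (2.12) and Hurwitz's theorem, the zeros in $L\mathcal K$ are eventually simple, and their number in each unit ball is bounded. By (1.5), outside $o(L^2)$ unit cells the local lattice is the one given by $\mathcal R_\varepsilon$. Hurwitz's theorem in the remaining cells matches the zeros with the sites. ∎

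## References

[A] A. A. Abrikosov, On the magnetic properties of superconductors of the second group, *Sov. Phys. JETP* 5 (1957).

[ABN] A. Aftalion, X. Blanc, F. Nier, Lowest Landau level functional and Bargmann spaces for Bose–Einstein condensates, *J. Funct. Anal.* 241 (2006), 661–702.

[B] J.-M. Bony, Sommes de carrés de fonctions dérivables, *Bull. Soc. Math. France* 133 (2005), 619–639.

[C] Q. Cheng, The Abrikosov ratio in the lowest Landau level: sharp values, rigidity, and stability, arXiv:2612.12459.

[DS1] G. Di Fratta, V. V. Slastikov, The triangular Abrikosov constant and the Thomas–Fermi Γ-limit of rotating Bose–Einstein condensates, arXiv:2611.17543.

[DS2] G. Di Fratta, V. V. Slastikov, Vortex crystallization in rapidly rotating Bose–Einstein condensates. I. Single-crystal selection and bulk vortex density, arXiv:2612.25476.

[DS3] G. Di Fratta, V. V. Slastikov, Vortex crystallization in rapidly rotating Bose–Einstein condensates. II. Elastic deformation of the ground-state lattice, arXiv:2612.37587.

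[F] G. B. Folland, *Harmonic Analysis in Phase Space*, Princeton University Press, 1989.

[KRA] W. H. Kleiner, L. M. Roth, S. H. Autler, Bulk solution of Ginzburg–Landau equations for type II superconductors: upper critical field region, *Phys. Rev.* 133 (1964).

[LM] L. Lassoued, P. Mironescu, Ginzburg–Landau type energy with discontinuous constraint, *J. Anal. Math.* 77 (1999).

[LV] P.-L. Lions, C. Villani, Régularité optimale de racines carrées, *C. R. Acad. Sci. Paris* 321 (1995).

[NR] D.-T. Nguyen, N. Rougerie, Thomas–Fermi profile of a fast rotating Bose–Einstein condensate, arXiv:2201.04418.

[O] OpenAI, An atomic certificate for triangular-lattice universal optimality, preprint, 2026, github.com/openai/math.

[R] N. Rougerie, Annular Bose–Einstein condensates in the lowest Landau level, arXiv:1009.1968.

[SO] M. Saraceno, A. M. Ozorio de Almeida, Representation of superoperators in double phase space, arXiv:1509.05286.
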